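\documentclass[10pt]{amsart}

\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Nonexpansive retractions from the bidual]{Linearization of nonexpansive retractions from the bidual for smooth spaces and subspaces of $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} Let $X$ be a real Banach space admitting a nonexpansive retraction $X^{**}\to X$. We study whether there must be a contractive linear projection of $X^{**}$ onto $X$. We prove that there is one if $X$ is smooth, or if $X$ is a subspace of an $L_1$-space. More generally, the conclusion holds for every closed subspace $X$ of a Bochner space $L_1(\mu;E)$, provided that the sets of norming functionals of the non-zero vectors of $E$ have diameters bounded by a constant smaller than $2$. No separability is assumed.\smallskip

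For all these spaces, being contractively complemented in the bidual is therefore equivalent to being, as a metric space, a nonexpansive retract of some dual Banach space. The question is not decided here for arbitrary norms. In that generality we answer it for retractions commuting with translations, and we describe a convex configuration which any counterexample has to contain.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

A basic question in the nonlinear geometry of Banach spaces is whether a Lipschitz retraction onto a linear subspace can be replaced by a linear projection. The classical answer is due to J. Lindenstrauss. Here, and throughout the paper, Banach spaces are real and are identified with their canonical images in their biduals.

\begin{theorem}\label{t Lind}{\rm(\cite{Lin64}, see also \cite[Chapter 7]{BL})} Let $X$ be a closed subspace of a Banach space $Z$, and let $R:Z\to X$ be a retraction with Lipschitz constant $L$. Then there is a linear operator $T:Z\to X^{**}$ such that $\|T\|\leq L$ and $Tx=x$ for all $x\in X$.
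\end{theorem}

The operator takes its values in $X^{**}$, so an extra hypothesis is needed to return to $X$. A Banach space $X$ is called \emph{constrained} if it is the range of a contractive linear projection on $X^{**}$. Dual spaces and $L_1$-spaces are the standard examples. By Theorem \ref{t Lind}, a constrained subspace which is a nonexpansive (that is, $1$-Lipschitz) retract is contractively complemented.\smallskip

The hypothesis cannot simply be dropped. For $u\in\ell_\infty$ put $d(u)=\dist(u,c_0)$. Lindenstrauss' retraction $R(u)_n=\operatorname{sign}(u_n)(|u_n|-d(u))^+$ of $\ell_\infty$ onto the uncomplemented subspace $c_0$ satisfies $\|R(u)-R(v)\|_\infty\leq\|u-v\|_\infty+d(u-v)$. It is thus nonexpansive for an equivalent norm on $\ell_\infty$ which extends the norm of $c_0$. For the bidual norm, however, its Lipschitz constant is $2$. This leaves the following isometric question.

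\begin{problem}\label{problem} Suppose that $X$ is a nonexpansive retract of $X^{**}$. Must $X$ be constrained?
\end{problem}

An affirmative answer would say that the two conditions ``$X$ is constrained'' and ``$X$ is a nonexpansive retract of a dual space'' are the same. The second one involves only the metric of $X$. We recall that a Banach space need not be even a uniform retract of its bidual, as shown by N.J. Kalton \cite{Kal}; see the recent preprint \cite{Sua} for separable spaces, and \cite{GLZ} for a survey of the area.\smallskip

The closest earlier work deals with intersections of balls. If $X$ is a nonexpansive retract of $X^{**}$, then by weak$^*$ compactness every family of closed balls of $X$ with the finite intersection property has a common point. Whether this intersection property forces $X$ to be constrained is a question going back to \cite{LinMem}, and it is studied in \cite{God,GK89,BD}. G. Godefroy and N.J. Kalton \cite{GK89} answered it, and hence Problem \ref{problem}, affirmatively for separable spaces not containing $\ell_1$. In that case, for each $z\in X^{**}$, the set
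$$O(z)=\{y\in X:\|y-x\|\leq\|z-x\|\hbox{ for all }x\in X\}$$
has at most one point. Since every nonexpansive retraction sends $z$ into $O(z)$, there is at most one such retraction, and it turns out to be linear. Uniqueness also lies behind the classical linearization results which assume that the non-zero points of the subspace are smooth points of the \emph{ambient} space (see the survey \cite{Ran}).\smallskip

Uniqueness fails for very simple spaces. If $X$ is not reflexive and $P:X^{**}\to X$ is a projection with $\|u\|=\|Pu\|+\|u-Pu\|$, then $u\mapsto Pu+\|u-Pu\|e$ is a nonlinear nonexpansive retraction for each unit vector $e\in X$. This applies to $\ell_1$, and also to the Hardy space $H^1$, which is smooth. We know of no earlier answer to Problem \ref{problem} for smooth spaces or for subspaces of $\ell_1$.\smallskip

In order to state our result, for a vector $x$ in a Banach space $E$ we write
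$$\partial(x)=\{\varphi\in B_{E^*}:\varphi(x)=\|x\|\},\qquad\hbox{and we set}\qquad\kappa(E)=\sup_{x\neq0}\ \diam\partial(x),$$
where $B_{E^*}$ is the closed unit ball of $E^*$. Always $0\leq\kappa(E)\leq2$, and $\kappa(E)=0$ precisely when $E$ is (G\^ateaux) smooth. In Theorem \ref{t main} we solve Problem \ref{problem} in the affirmative for every closed subspace $X$ of $L_1(\mu;E)$, where $\mu$ is any measure and $\kappa(E)<2$. This covers all smooth spaces, all spaces with $\kappa(X)<2$, and all subspaces of $L_1$-spaces.\smallskip

We do not settle Problem \ref{problem} for all Banach spaces. For arbitrary norms we prove Corollary \ref{c commuting}, on retractions commuting with translations, and Proposition \ref{p configuration}, which gives a necessary condition for a counterexample. Remark \ref{r limits} explains where the method stops.\smallskip

The paper is organized as follows. In section \ref{sec: minimal} we associate with each unconstrained space a point of the bidual which no linear contraction fixing $X$ can bring closer to any point of $X$. In section \ref{sec: averages} we average the translates of a nonexpansive retraction at this point, and we show that the averages can be controlled along each extreme point of the dual ball. The final section \ref{sec: main} shows, by means of the theorems of Ekeland and Choquet, that these two facts are incompatible in the spaces under consideration.

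\section{Linear contractions on the bidual}\label{sec: minimal}

Given a Banach space $X$, the symbol $\mathcal{S}(X)$ will denote the semigroup of all linear operators $T:X^{**}\to X^{**}$ with $\|T\|\leq1$ and $Tx=x$ for every $x\in X$.\smallskip

Maps from $X^{**}$ into itself will be equipped with the topology of pointwise weak$^*$ convergence. The nonexpansive maps vanishing at zero form a compact set in this topology, by Tychonoff's theorem and the weak$^*$ lower semicontinuity of the norm. The set $\mathcal{S}(X)$ is a closed subset of it.\smallskip

Our first lemma is the minimal seminorm argument from the theory of injective envelopes (cf. M. Hamana \cite{Ham}).

\begin{lemma}\label{l rigid point} Let $X$ be a Banach space which is not constrained. Then there exists $z\in X^{**}\setminus X$ such that
\begin{equation}\label{eq rigid}
\|Tz-x\|=\|z-x\|,\ \hbox{ for all }T\in\mathcal{S}(X),\ x\in X.
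\end{equation}
\end{lemma}

\begin{proof} For $T,T'\in\mathcal{S}(X)$ write $T\preceq T'$ if $\|Tu\|\leq\|T'u\|$ for all $u\in X^{**}$. Each of the sets $\{T:T\preceq T'\}$ is non-empty and compact, so every chain has a lower bound. Zorn's lemma provides $P\in\mathcal{S}(X)$ such that $T\preceq P$ implies $P\preceq T$. Since $TP\preceq P$ for every $T\in\mathcal{S}(X)$, we get
$$\|TPu\|=\|Pu\|\qquad(T\in\mathcal{S}(X),\ u\in X^{**}).$$
If the range of $P$ were contained in $X$, then $P$ would be a contractive projection onto $X$. We can therefore pick $u$ with $z=Pu\notin X$. The last identity, applied to $u-x$, is \eqref{eq rigid}.
\end{proof}

The next lemma linearizes a map without changing its value at a prescribed point. It combines integration of difference quotients along a segment, as used by Godefroy and Kalton in \cite{GK03}, with the usual invariant mean argument (cf. \cite[Chapter 7]{BL}).

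\begin{lemma}\label{l linearization} Let $S:X^{**}\to X^{**}$ be a nonexpansive map such that $S(0)=0$ and $S(u+x)=S(u)+x$ for all $u\in X^{**}$, $x\in X$. Then for each $z\in X^{**}$ there exists $T\in\mathcal{S}(X)$ with $Tz=S(z)$.
\end{lemma}

\begin{proof} For $n\in\mathbb{N}$ define, by a Riemann integral in $X^{**}$,
$$S_n(u)=n\int_0^1\Big(S\big(sz+\tfrac{u}{n}\big)-S(sz)\Big)\,ds.$$
Each $S_n$ is nonexpansive, vanishes at zero, and satisfies $S_n(u+x)=S_n(u)+x$ for $x\in X$. Given $t\in\mathbb{R}$, a change of variable gives
$$S_n(u+tz)-S_n(u)=n\int_0^{t/n}\Big(S\big((1+s)z+\tfrac{u}{n}\big)-S\big(sz+\tfrac{u}{n}\big)\Big)\,ds,$$
and the right-hand side converges in norm to $tS(z)$. Hence any cluster point $S'$ of $(S_n)_n$ is a nonexpansive map with
\begin{equation}\label{eq S prime}
S'(u+x+tz)=S'(u)+x+tS(z)\qquad(u\in X^{**},\ x\in X,\ t\in\mathbb{R}).
\end{equation}

Let $M$ be an invariant mean on the abelian group $(X^{**},+)$, and define $T:X^{**}\to X^{**}$ by
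$$\langle Th,\varphi\rangle=M\big(u\mapsto\langle S'(u+h)-S'(u),\varphi\rangle\big)\qquad(h\in X^{**},\ \varphi\in X^*).$$
Clearly $\|Th\|\leq\|h\|$, and the invariance of $M$ shows that $T$ is additive. Thus $T$ is a linear contraction. By \eqref{eq S prime}, it fixes $X$ and maps $z$ to $S(z)$.
\end{proof}

\begin{corollary}\label{c commuting} Let $X$ be a Banach space admitting a nonexpansive retraction $R:X^{**}\to X$ with $R(u+x)=R(u)+x$ for all $u\in X^{**}$, $x\in X$. Then $X$ is constrained.
\end{corollary}

\begin{proof} Otherwise, take $z\notin X$ as in Lemma \ref{l rigid point}, and $T\in\mathcal{S}(X)$ with $Tz=R(z)$. Choosing $x=R(z)$ in \eqref{eq rigid} we obtain $z=R(z)\in X$, which is impossible.
\end{proof}

\section{Averages of a nonexpansive retraction}\label{sec: averages}

A general retraction can be made to commute with translations by averaging, but the limit of the averages need not take its values in $X$. In this section we extract information from the averages before passing to the limit.\smallskip

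All probability measures in this section are finitely supported. If $\pi$ is one of them and $a\in X$, then $\pi_a$ stands for its image under the map $y\mapsto y+a$. Given a finite set $F\subset X$ and $\varepsilon>0$, we say that $\pi$ is \emph{$(F,\varepsilon)$-invariant} if $\|\pi_a-\pi\|_{\ell_1}\leq\varepsilon$ for all $a\in F$. These measures form a convex set which is stable under translations. Some of them are supported in the linear span of $F$: take the distribution of $\sum_{a\in F}n_aa$, where the $n_a$ are independent and uniform on $\{1,\ldots,N\}$, and $N\geq2/\varepsilon$.\smallskip

Let $R:X^{**}\to X$ be a nonexpansive retraction, and fix $z\in X^{**}$. We consider the Lipschitz map
$$k:X\to X,\qquad k(y)=R(z+y)-y,$$
and we write $k(\pi)=\int k\,d\pi$. Since $R(x+y)=x+y$, we have
\begin{equation}\label{eq valid}
\|k(y)-x\|\leq\|z-x\|,\ \hbox{ for all }x,y\in X.
\end{equation}
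For the point given by Lemma \ref{l rigid point}, sufficiently invariant averages almost turn this inequality into an equality.

\begin{lemma}\label{l averages are far} Assume that $z$ satisfies \eqref{eq rigid}. Then for each $x\in X$ and $\eta>0$ there exist a finite set $F\subset X$ and $\varepsilon>0$ such that
$$\|k(\pi)-x\|\geq\|z-x\|-\eta$$
for every $(F,\varepsilon)$-invariant probability measure $\pi$ on $X$.
\end{lemma}

\begin{proof} For a probability measure $\pi$ put
$$R_\pi(u)=\int\big(R(u+y)-y\big)\,d\pi(y)\qquad(u\in X^{**}).$$
This map is nonexpansive, $R_\pi(0)=0$, and $R_\pi(z)=k(\pi)$. The integrand has norm at most $\|u\|$, and $R_\pi(u+a)-a=R_{\pi_a}(u)$ for $a\in X$. So, if $\pi$ is $(F,\varepsilon)$-invariant, then
\begin{equation}\label{eq almost commuting}
\|R_\pi(u+a)-R_\pi(u)-a\|\leq\varepsilon\|u\|\qquad(u\in X^{**},\ a\in F).
\end{equation}

Suppose that the conclusion fails, and choose for each pair $(F,\varepsilon)$ a measure violating it. Direct the pairs by increasing $F$ and decreasing $\varepsilon$, and let $S$ be a cluster point of the corresponding net of maps $R_\pi$. By \eqref{eq almost commuting}, $S$ satisfies the hypotheses of Lemma \ref{l linearization}. Moreover, $\|S(z)-x\|\leq\|z-x\|-\eta$. The operator $T\in\mathcal{S}(X)$ with $Tz=S(z)$ then contradicts \eqref{eq rigid}.
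\end{proof}

An almost invariant measure can be translated at will. To choose a good translate we use the fact that the norm, seen from a suitable distant point, is nearly equal to any prescribed extreme functional. This is a finite form of a result by C. Walsh, who identified the extreme points of the dual ball with the singleton Busemann points of a normed space \cite[Corollary 3.5]{Wal}. We include a short proof.

\begin{lemma}\label{l extreme} Let $Y$ be a Banach space, let $\psi$ be an extreme point of $B_{Y^*}$, and let $a_1,\ldots,a_n\in Y$. Then
$$\inf_{y\in Y}\ \max_{1\leq i\leq n}\big(\|y+a_i\|-\psi(y+a_i)\big)=0.$$
\end{lemma}

\begin{proof} The function $q(y)=\|y\|-\psi(y)$ is non-negative and sublinear. The same is true of the function
$$Q(y_1,\ldots,y_n)=\inf_{y\in Y}\ \max_i\ q(y+y_i)$$
on $Y^n$. By the Hahn--Banach theorem there are linear functionals $\lambda_1,\ldots,\lambda_n$ on $Y$ such that $\sum_i\lambda_i(y_i)\leq Q(y_1,\ldots,y_n)$, with equality at $(a_1,\ldots,a_n)$.\smallskip

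As $Q$ vanishes on the diagonal, $\sum_i\lambda_i=0$. Testing on tuples with a single non-zero entry we get $\lambda_i\leq q$, that is, $\psi+\lambda_i\in B_{Y^*}$. The extreme point $\psi$ is the average of the functionals $\psi+\lambda_i$. Hence all the $\lambda_i$ are zero, and $Q(a_1,\ldots,a_n)=0$.
\end{proof}

We can now describe the configuration announced in the introduction. Its statement no longer involves the bidual or the retraction, other than in the hypothesis.

\begin{proposition}\label{p configuration} Let $X$ be a nonexpansive retract of $X^{**}$ which is not constrained. Then for every $\delta\in(0,1)$ there exist a separable closed subspace $Y$ of $X$ and a non-empty convex set $C\subseteq B_Y$ with the following properties:
\begin{enumerate}[$(a)$]
\item $\diam C\leq1$;
\item There is $\varphi\in B_{Y^*}$ such that $\varphi(c)\geq1-\delta$ for all $c\in C$;
\item $\displaystyle\inf_{c\in C}\psi(c)\leq0$ for every extreme point $\psi$ of $B_{Y^*}$.
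\end{enumerate}
\end{proposition}

\begin{proof} Let $R$ be a nonexpansive retraction, take $z$ as in Lemma \ref{l rigid point}, and define $k$ as above. Set
$$m=\sup_{y\in X}\|z-k(y)\|.$$
We have $m\geq\dist(z,X)>0$, and $m\leq2\|z\|$ by \eqref{eq valid}. Another application of \eqref{eq valid} gives
\begin{equation}\label{eq diameter}
\|k(y)-k(y')\|\leq\|z-k(y')\|\leq m\qquad(y,y'\in X).
\end{equation}
Choose $y_0\in X$ such that $x_0=k(y_0)$ satisfies $\|z-x_0\|\geq(1-\frac{\delta}{2})m$. Lemma \ref{l averages are far}, with $\eta=\delta m/2$, provides $F$ and $\varepsilon$ such that
\begin{equation}\label{eq far}
\|k(\pi)-x_0\|\geq(1-\delta)m
\end{equation}
for every $(F,\varepsilon)$-invariant $\pi$.\smallskip

Let $Y_0$ be the span of $F\cup\{y_0\}$, let $Y_{n+1}$ be the closed span of $Y_n\cup k(Y_n)$, and let $Y$ be the closure of $\bigcup_nY_n$. Since $k$ is continuous, $Y$ is separable and $k(Y)\subseteq Y$. Define
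$$C=\Big\{\frac{k(\pi)-x_0}{m}:\ \pi\hbox{ is an }(F,\varepsilon)\hbox{-invariant probability measure on }Y\Big\}.$$
This is a non-empty convex subset of $Y$. By \eqref{eq diameter} it lies in $B_Y$ and satisfies $(a)$. By \eqref{eq far} it does not meet the open ball of radius $1-\delta$ about zero, so $(b)$ follows from the separation theorem.\smallskip

To prove $(c)$, fix an extreme point $\psi$ of $B_{Y^*}$ and $\eta>0$. For each $v\in Y$ the vector
$$R(z+y_0+v)-R(z+y_0)=v+k(y_0+v)-x_0$$
belongs to $Y$ and has norm at most $\|v\|$. Applying $\psi$ we obtain
\begin{equation}\label{eq monotone}
\psi\big(k(y_0+v)-x_0\big)\leq\|v\|-\psi(v)\qquad(v\in Y).
\end{equation}
Take any $(F,\varepsilon)$-invariant probability measure $\pi$ on $Y$, with support $\{a_1,\ldots,a_n\}$. By Lemma \ref{l extreme} there is $y\in Y$ such that $\|y+a_i\|-\psi(y+a_i)<\eta$ for all $i$. The translate $\pi'=\pi_{y_0+y}$ is again $(F,\varepsilon)$-invariant. Averaging \eqref{eq monotone} over $v=y+a_i$ gives $\psi(k(\pi')-x_0)<\eta$. Since $\eta$ was arbitrary, $(c)$ holds.
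\end{proof}

\section{The case of smooth spaces and subspaces of $L_1$}\label{sec: main}

We recall some elementary facts on norms. In any Banach space $E$, the one-sided derivative
$$D_E(x;h)=\lim_{s\to0^+}\frac{\|x+sh\|-\|x\|}{s}$$
exists, is sublinear in $h$, and satisfies $|D_E(x;h)|\leq\|h\|$. The set $\partial(x)$ is a weak$^*$ compact face of $B_{E^*}$. It consists of the linear functionals dominated by $D_E(x;\cdot)$, and $D_E(x;h)=\max\{\varphi(h):\varphi\in\partial(x)\}$. In particular,
\begin{equation}\label{eq kappa}
D_E(x;h)+D_E(x;-h)\leq\kappa(E)\|h\|\qquad(x\neq0,\ h\in E).
\end{equation}

A subspace $Y$ of $L_1(\mu;E)$ may well have $\kappa(Y)=2$ when $E$ is smooth, because a norming functional of $w\in Y$ is unrestricted on the zero set of $w$. The next lemma finds a single $w$ whose zero set carries little of the mass of \emph{every} element of a given, almost flat, set $C$.

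\begin{lemma}\label{l Ekeland} Let $Y$ be a separable closed subspace of $L_1(\mu;E)$, let $C\subseteq B_Y$ be non-empty, and let $0<\delta<\frac14$. Suppose that some $\varphi\in B_{Y^*}$ satisfies $\varphi\geq1-\delta$ on $C$. Then there exists $w\in Y$ for which the face $K=\partial(w)$ of $B_{Y^*}$ has the following properties:
\begin{enumerate}[$(a)$]
\item There is $g\in K$ such that $g\geq1-4\delta$ on $C$;
\item $(\psi-\psi')(c-c')\leq\kappa(E)\|c-c'\|+8\delta$, for all $\psi,\psi'\in K$ and $c,c'\in C$.
\end{enumerate}
\end{lemma}

\begin{proof} For $y\in Y$ we write $|y|$ for the scalar function $\omega\mapsto\|y(\omega)\|_E$. Let $(y_n)_n$ be dense in $B_Y$, and put $\rho=\sum_n2^{-n}|y_n|\in L_1(\mu)$. All elements of $Y$ vanish almost everywhere on $\{\rho=0\}$. We discard this set and assume that $\rho>0$ everywhere.\smallskip

The function
$$J(y)=\int\sqrt{|y|^2+\rho^2}\,d\mu-\varphi(y)$$
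is continuous on $Y$, and $J(y)\geq\|y\|-\varphi(y)\geq0$. By Ekeland's variational principle \cite{Eke} there exists $w\in Y$ such that $J(w+h)\geq J(w)-\delta\|h\|$ for all $h\in Y$. Consider the measurable function
$$\theta=\frac{|w|}{\sqrt{|w|^2+\rho^2}},$$
which takes values in $[0,1)$ and vanishes where $w$ does. Define two sublinear functionals on $Y$ by
$$p(h)=\int\theta(\omega)\,D_E\big(w(\omega);h(\omega)\big)\,d\mu,\qquad p'(h)=\int\big(1-\theta(\omega)\big)\,D_E\big(w(\omega);h(\omega)\big)\,d\mu.$$
The difference quotients of both $|w+sh|$ and $\sqrt{|w+sh|^2+\rho^2}$ at $s=0$ are bounded by $|h|$. Dominated convergence therefore shows that $D_Y(w;\cdot)=p+p'$, and that the one-sided derivative of $J$ at $w$ is $p-\varphi$. The choice of $w$ now gives
$$\varphi(h)\leq p(h)+\delta\|h\|\qquad(h\in Y).$$

We extend $\varphi$ from the diagonal of $Y\times Y$ to a linear functional dominated by $(h,h')\mapsto p(h)+\delta\|h'\|$. This yields a linear functional $f\leq p$ on $Y$ with $\|\varphi-f\|\leq\delta$. For $c\in C$ we have
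$$1-2\delta\leq f(c)\leq\int\theta\,|c|\,d\mu,$$
and, since $\|c\|\leq1$,
\begin{equation}\label{eq small mass}
\int_{\{w=0\}}|c|\,d\mu\leq\int(1-\theta)\,|c|\,d\mu\leq2\delta.
\end{equation}

Take any linear functional $f'\leq p'$, and set $g=f+f'$. Then $g\leq D_Y(w;\cdot)$, so $g\in K$. By \eqref{eq small mass}, $f'(c)\geq-p'(-c)\geq-2\delta$ for all $c\in C$. This proves $(a)$.\smallskip

Finally, let $\psi,\psi'\in K$ and $h=c-c'$ with $c,c'\in C$. We use \eqref{eq kappa} on the set $\{w\neq0\}$, and \eqref{eq small mass} on its complement, to get
$$\begin{aligned}(\psi-\psi')(h)&\leq D_Y(w;h)+D_Y(w;-h)\\
&\leq\kappa(E)\|h\|+2\int_{\{w=0\}}|h|\,d\mu\leq\kappa(E)\|h\|+8\delta,\end{aligned}$$
which is $(b)$.
\end{proof}

In the opposite direction, property $(c)$ in Proposition \ref{p configuration} forces such a face to be wide. We shall employ Choquet's theorem: each point of a metrizable compact convex subset of a locally convex space is the barycentre of a Borel probability measure carried by the extreme points (see \cite[Section 3]{Phe}).

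\begin{lemma}\label{l Choquet} Let $Y$ be a separable Banach space, let $C\subseteq B_Y$ be non-empty, and let $K\subseteq B_{Y^*}$ be weak$^*$ compact and convex. Suppose that $\alpha>0$, that some $g\in K$ satisfies $g\geq1-\alpha$ on $C$, and that $\inf_C\psi\leq0$ for every extreme point $\psi$ of $K$. Then there are $\psi,\psi'\in K$ and $c,c'\in C$ such that
$$(\psi-\psi')(c-c')\geq2-8\alpha.$$
\end{lemma}

\begin{proof} The set $K$ is weak$^*$ metrizable. Let $\nu$ be a probability measure on its extreme points with barycentre $g$. For each $c\in C$ the non-negative function $\psi\mapsto1-\psi(c)$ has integral at most $\alpha$, and hence
\begin{equation}\label{eq Markov}
\nu\{\psi:\psi(c)<1-3\alpha\}\leq\tfrac13.
\end{equation}

Fix a dense sequence $(c_n)_n$ in $C$. For each extreme point $\psi$ of $K$, let $c_\psi$ be the first term of this sequence with $\psi(c_\psi)<\alpha$. The map $\psi\mapsto c_\psi$ is Borel and has countable range. By \eqref{eq Markov} and Fubini's theorem, each of the sets
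$$\{(\psi,\psi'):\psi(c_{\psi'})<1-3\alpha\},\qquad\{(\psi,\psi'):\psi'(c_\psi)<1-3\alpha\}$$
has $\nu\otimes\nu$-measure at most $\frac13$. Choose a pair $(\psi,\psi')$ of extreme points lying in neither of them. Then
$$(\psi-\psi')(c_{\psi'}-c_\psi)=\psi(c_{\psi'})+\psi'(c_\psi)-\psi(c_\psi)-\psi'(c_{\psi'})\geq2(1-3\alpha)-2\alpha,$$
as required.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{t main} Let $E$ be a Banach space with $\kappa(E)<2$, let $\mu$ be a measure, and let $X$ be a closed subspace of $L_1(\mu;E)$. Then the following statements are equivalent:
\begin{enumerate}[$(a)$]
\item There is a contractive linear projection of $X^{**}$ onto $X$;
\item There is a nonexpansive retraction of $X^{**}$ onto $X$;
\item There are a dual Banach space $W$ and nonexpansive maps $j:X\to W$ and $r:W\to X$ such that $r(j(x))=x$ for all $x\in X$.
\end{enumerate}
\end{theorem}

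\begin{proof} For $(a)\Rightarrow(c)$ take $W=X^{**}$.\smallskip

$(c)\Rightarrow(b)$ This implication is standard and holds for every Banach space. By the principle of local reflexivity, there are an ultrapower $X_{\mathcal{U}}$ and a linear isometric embedding $\iota:X^{**}\to X_{\mathcal{U}}$ which agrees on $X$ with the diagonal embedding (see \cite[Proposition 6.7]{Hei}). If the bounded family $(x_i)_i$ represents $\iota(u)$, put
$$R(u)=r\Big(w^*\hbox{-}\lim_{\mathcal{U}}j(x_i)\Big).$$
Since the norm of $W$ is weak$^*$ lower semicontinuous, $R$ is well defined and nonexpansive. For $x\in X$ we have $R(x)=r(j(x))=x$.\smallskip

$(b)\Rightarrow(a)$ Suppose that $(b)$ holds and $(a)$ fails. Fix $\delta>0$ with $40\delta<2-\kappa(E)$, and let $Y$ and $C$ be given by Proposition \ref{p configuration}. Lemma \ref{l Ekeland} provides a weak$^*$ compact face $K$ of $B_{Y^*}$ and a functional $g\in K$ with $g\geq1-4\delta$ on $C$.\smallskip

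The extreme points of $K$ are extreme points of $B_{Y^*}$. So, by Proposition \ref{p configuration}$(c)$, Lemma \ref{l Choquet} applies with $\alpha=4\delta$. For the resulting $\psi,\psi'\in K$ and $c,c'\in C$, Lemma \ref{l Ekeland}$(b)$ and the inequality $\diam C\leq1$ give
$$2-32\delta\leq(\psi-\psi')(c-c')\leq\kappa(E)+8\delta.$$
This contradicts the choice of $\delta$.
\end{proof}

\begin{corollary}\label{c classes} Let $X$ be a nonexpansive retract of its bidual. Then $X$ is constrained in each of the following cases:
\begin{enumerate}[$(a)$]
\item $X$ is smooth or, more generally, $\kappa(X)<2$;
\item $X$ is isometric to a subspace of some $L_1(\mu)$;
\item $X$ is isometric to a subspace of an $\ell_1$-sum of smooth Banach spaces.
\end{enumerate}
\end{corollary}

\begin{proof} In case $(a)$ take $E=X$ and a point mass. In case $(b)$ take $E=\mathbb{R}$. In case $(c)$ take the counting measure on the index set, and let $E$ be the $\ell_2$-sum of the given spaces, which is smooth.
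\end{proof}

For these spaces, the extra hypothesis needed after Theorem \ref{t Lind} can be moved from the subspace to the ambient space.

\begin{corollary}\label{c ambient} Let $Z$ be a constrained Banach space, for instance a dual space. Let $X$ be a closed subspace of $Z$ which is linearly isometric to a subspace of some $L_1(\mu;E)$ with $\kappa(E)<2$. Then $X$ is a nonexpansive retract of $Z$ if and only if it is the range of a contractive linear projection on $Z$.
\end{corollary}

\begin{proof} Only one implication needs a proof. Let $R:Z\to X$ be a nonexpansive retraction. Composing it with a contractive projection $Z^{**}\to Z$, we see that $X$ satisfies $(c)$ in Theorem \ref{t main}. Hence there is a contractive projection $P$ of $X^{**}$ onto $X$. If $T:Z\to X^{**}$ is the contraction given by Theorem \ref{t Lind}, then $PT$ is the desired projection.
\end{proof}

In particular, a smooth subspace of $\ell_\infty$, or of any other dual space, is contractively complemented as soon as it is a nonexpansive retract. Only the norm of the subspace is required to be smooth.

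\begin{remark}\label{r limits} Proposition \ref{p configuration} alone cannot settle Problem \ref{problem} in general, because the configuration it describes does occur. Let $Y=\ell_\infty^n$, and let $C$ be the convex hull of the vectors $\mathbf{1}-e_i$ $(1\leq i\leq n)$, where $\mathbf{1}=(1,\ldots,1)$. Then $\diam C\leq1$, and the mean of the coordinates equals $1-\frac1n$ on $C$. On the other hand, each extreme functional $\pm e_i^*$ takes a non-positive value on $C$. Thus the problem remains undecided for spaces containing such configurations for all $\delta>0$, unless they are covered by the uniqueness results recalled in the introduction.
\end{remark}

\end{document}
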